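\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mII}{m^{\mathrm{II}}}
\newcommand{\mt}{\widetilde m}
\newcommand{\MR}[1]{M_{\mathrm{R}#1}}
\newcommand{\nR}[1]{\nu_{\mathrm{R}#1}}
\newcommand{\Kb}{\mathcal{K}}
\newcommand{\nE}{n_{\mathrm{eq}}}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\I}{\mathrm{i}}

\begin{document}

\title{Leptogenesis in Unified Theories with Type II See-Saw\\ and Hierarchical Neutrino Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
When neutrino Yukawa couplings are tied to those of the up-type quarks, the lightest right-handed neutrino is often too light for thermal leptogenesis. Antusch and King showed that a type II see-saw term proportional to the unit matrix cures this if the neutrino mass scale exceeds about $0.15$ eV, a value that cosmology now excludes. We show that the same Yukawa textures allow thermal leptogenesis with no lower bound on the lightest neutrino mass. Decays of the Higgs triplet create an asymmetry in the tau flavour. Its flavour-universal coupling passes almost a third of this to the electron flavour, where part of it survives both light right-handed neutrinos. For the non-supersymmetric theory we derive analytic lower bounds on both stages, including gauge annihilations and flavour coupling. For a triplet mass of $10^{14}$ GeV we obtain the observed baryon asymmetry and the measured oscillation parameters with a massless lightest neutrino and any Dirac phase. With real vacuum alignment we obtain them for every type II mass between $10^{-4}$ and $10^{-3}$ eV. The price is a reheating temperature above the triplet mass.
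\end{abstract}

\section{Introduction}

Leptogenesis \cite{FY} links the baryon asymmetry of the universe, $n_B/n_\gamma\simeq 6.1\cdot10^{-10}$ \cite{Planck}, to the origin of neutrino masses. In its simplest thermal form it needs a lightest right-handed (RH) neutrino $\nR1$ heavier than about $10^9$ GeV \cite{DI}. Unified theories in which the neutrino Yukawa matrix resembles that of the up-type quarks typically predict a much smaller mass \cite{AFS}.

Antusch and King \cite{AK} addressed this conflict with a ``type II upgrade'' \cite{upgrade}, in which a Higgs triplet adds a term $\mII\mathbf 1$ to the light neutrino mass matrix. They found that $\nR1$ decays succeed for $\mII\gtrsim0.15$ eV if $\nR1$ dominates the type I term, and for $\mII\gtrsim0.2$ eV if it is sub-dominant. With flavour effects included, the mechanism still favours a large mass scale \cite{Antusch}. These values imply $\sum m_\nu\gtrsim0.45$ eV. Within $\Lambda$CDM the present limit is $0.064$ eV \cite{DESI}, and even the more cautious limits are near $0.11$ eV \cite{DiBariReview}.

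Later work on unified models has mostly used decays of the second RH neutrino, which can be heavy enough if its Yukawa coupling is of charm-quark size. This has been done for the left-right symmetric see-saw, where the type II term is proportional to the RH mass matrix \cite{LR}, and for the type I see-saw \cite{DR}. In the latter case the lightest neutrino mass is found to satisfy $m_1\gtrsim10^{-3}$ eV, or $m_1\gtrsim10^{-5}$ eV if large left-handed mixing is allowed in the Yukawa matrices \cite{DH}. In the main class of models of \cite{AK}, however, both of the lighter RH neutrinos have couplings of order $10^{-4}$, and both typically lie below $10^9$ GeV.

In this paper we keep the Yukawa textures, the coupling ranges and the unit-matrix triplet coupling of \cite{AK}, and consider the spectrum
\begin{equation}\label{eq:spectrum}
\MR1\ll\MR2\lesssim10^9\GeV\ll M_\Delta\ll\MR3 ,
\end{equation}
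where $M_\Delta$ is the triplet mass. One might expect any asymmetry from triplet decays to be lost. Its source lies entirely in the tau flavour, which $\nR1$ later washes out very strongly. We show that the unit-matrix coupling prevents this by moving part of the asymmetry into the electron flavour, which is only moderately washed out.

Our main result is that the lower bound on the neutrino mass scale disappears. With complex Yukawa coefficients, leptogenesis succeeds with $m_1=0$ for every value of the Dirac phase. With the real vacuum alignment used in \cite{AK}, it succeeds for all $10^{-4}\,\mathrm{eV}\le\mII\le10^{-3}$ eV, down to $1500$ times below the earlier threshold. In both cases $\sum m_\nu\le0.060$ eV and all measured oscillation parameters are reproduced, including $\theta_{13}$. No heavy states are degenerate, and the same results hold for a sub-dominant $\nR1$.

Several ingredients are known. The triplet decay asymmetry induced by a virtual RH neutrino was studied in \cite{HS}. Hambye, Raidal and Strumia \cite{HRS} gave the Boltzmann equations and observed that the efficiency is high when one decay channel is fast and the other slow. Flavoured equations were derived in \cite{ADH,LS}, and comparable triplet and singlet masses were considered in \cite{AS}. It is also known that an earlier asymmetry can escape washout in a weakly coupled flavour \cite{survival}, in particular the electron flavour when $m_1$ is small \cite{DKR}. What is new, to our knowledge, is the use of the universal triplet coupling to fill the protected flavour, the analytic bounds (\ref{eq:bound1}) and (\ref{eq:bound2}), and the solutions that follow from them.

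Two limitations should be stated at the outset. The universe must have been hotter than $M_\Delta\sim10^{14}$ GeV. Also, our derivation is for the non-supersymmetric theory, where such temperatures cause no gravitino problem, whereas the numbers of \cite{AK} refer to the MSSM. Dropping supersymmetry does not by itself ease the original conflict, since it halves the $\nR1$ decay asymmetry. For the MSSM we give only an estimate.

\section{RH Neutrinos in Unified Theories with Type II See-Saw}

\subsection{Unified Models with a Dominant $\boldsymbol{\nR1}$}

In the basis of diagonal charged lepton and RH neutrino masses, the texture of \cite{AK} is
\begin{equation}\label{eq:Y}
Y_\nu=\begin{pmatrix}0&a\epsilon^3&p\epsilon^3\\ e\epsilon^3&b\epsilon^3&q\epsilon^3\\ f\epsilon^3&c\epsilon^3&y_3\end{pmatrix},
\qquad \epsilon\simeq0.05,\quad y_3=\mathcal O(1).
\end{equation}
As in that work, we neglect charged lepton corrections and the two small entries of the third column. The range adopted there for the $(2,1)$ entry is
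\begin{equation}\label{eq:range}
[\tfrac15,5]\cdot1.5\,\epsilon^3\simeq[3.8\cdot10^{-5},\,9.4\cdot10^{-4}] .
\end{equation}
We impose it on the moduli of all five non-zero entries of the first two columns. The coefficients are complex in general. \emph{Real alignment} is the special case in which each column is a real vector times a phase, in the basis where the triplet coupling is proportional to $\mathbf 1$.

We label by $A$ the dominant RH neutrino, which has no electron coupling, and by $B$ the sub-dominant one. Thus $A=1$ and $B=2$ until Sec.~\ref{sec:ISD}. The light neutrino mass matrix is
\begin{equation}\label{eq:mnu}
m^\nu=\mII\,\mathbf 1+x\,e^{\I\varphi}\,\mathrm{diag}(0,0,1)+G,\qquad G=-u_Au_A^T-u_Bu_B^T ,
\end{equation}
where $\mII>0$, $v=174$ GeV and
\begin{equation}\label{eq:u}
(u_i)_\alpha=\frac{v\,(Y_\nu)_{\alpha i}}{\sqrt{r\MR i}},\qquad
x=\frac{|y_3|^2v^2}{r\MR3}=|y_3|^2\,\frac{2.3\cdot10^{16}\GeV}{\MR3}\meV .
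\end{equation}
All light masses are low-energy values. The factor $r=1.3$ describes their running to high scales \cite{Antusch,HRS}. We keep the small term $x$ from $\nR3$ because it supplies the CP violation.

For the oscillation parameters we use the normal-ordering best fit of \cite{NuFIT},
\begin{gather}
s_{12}^2=0.308,\qquad s_{23}^2=0.470,\qquad s_{13}^2=0.02215,\nonumber\\
\Delta m^2_{21}=74.9\meV^2,\qquad \Delta m^2_{31}=2513\meV^2 .\label{eq:data}
\end{gather}
In this fit $\delta=(212^{+26}_{-41})^\circ$. We write $U$ for the lepton mixing matrix.

\subsection{Washout Parameters from the Neutrino Mass Matrix}

The washout parameters are $\mt_{i\alpha}=|(u_i)_\alpha|^2$ and $\mt_i=\sum_\alpha\mt_{i\alpha}$. Any symmetric matrix $G$ of rank two with $G_{ee}\ne0$ can be written as in (\ref{eq:mnu}) with $(u_A)_e=0$. Indeed, $G_{\alpha\beta}-G_{e\alpha}G_{e\beta}/G_{ee}$ is symmetric, has rank one and has a vanishing first row. It follows that
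\begin{equation}\label{eq:mt}
\mt_{B\alpha}=\frac{|G_{e\alpha}|^2}{|G_{ee}|},\qquad
\mt_{A\alpha}=\Big|G_{\alpha\alpha}-\frac{G_{e\alpha}^2}{G_{ee}}\Big| .
\end{equation}
In particular, the whole washout of the electron flavour is set by
\begin{equation}\label{eq:mte}
\mt_{Ae}+\mt_{Be}=|m^\nu_{ee}-\mII| .
\end{equation}
Here $|m^\nu_{ee}|$ is the mass measured in neutrinoless double beta decay. It is only a few meV for a normal hierarchy.

The data also fix how dominant $A$ can be. For $\mII,x\to0$ we have $m_1=0$. The cofactors $c_{\alpha\beta}$ of $m^\nu$ then obey $|c_{\alpha\beta}|=m_2m_3|U_{\alpha1}U_{\beta1}|$, and (\ref{eq:mt}) gives
\begin{equation}\label{eq:ratio}
\frac{\mt_A}{\mt_B}=\frac{m_2m_3\,(1-|U_{e1}|^2)}{m_2^2|U_{e2}|^2+m_3^2|U_{e3}|^2}=1.8
\end{equation}
for all phases. The moderate dominance in our solutions is therefore a consequence of the texture zero and the measured $\theta_{13}$.

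\subsection{The Asymmetry from RH Neutrino Decays}

Our solutions have hierarchical light neutrinos, $\mII\le1$ meV, $x\le5$ meV, $\mt_1\lesssim0.2$ eV and $\MR1\lesssim5\cdot10^7$ GeV. Each flavour asymmetry of $\nR1$ is then at most $3r\MR1m_3/(16\pi v^2)<7\cdot10^{-9}$ \cite{Antusch}. All non-zero $\mt_{i\alpha}$ exceed $1$ meV, so the efficiencies are below about $1/4$. With the usual dilution factor $10^{-2}$, the three flavours contribute at most about $5\cdot10^{-11}$ to $n_B/n_\gamma$.

For $\nR2$, heavier states induce asymmetries of at most $3r\MR2(\mII+x)/(16\pi v^2)$, and $\nR1$ induces ones of order $(Y_\nu^\dagger Y_\nu)_{11}/8\pi$ or less. Their sum is $\lesssim3\cdot10^{-8}$ in the $\mu$ and $\tau$ flavours, which $\nR1$ subsequently washes out. In the electron flavour only the triplet loop contributes, giving less than $3\cdot10^{-9}$. Altogether
\begin{equation}\label{eq:own}
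|n_B/n_\gamma|_{\nR1,\nR2}\lesssim10^{-10}.
\end{equation}
This is the conflict identified in \cite{AK}. The equations for the asymmetries are linear, so (\ref{eq:own}) simply adds to the contribution derived next.

\section{Leptogenesis in Unified Theories from Triplet Decays}

We first bound the electron asymmetry left by the triplets and then the fraction of it that survives the RH neutrinos. After that we construct models to which both bounds apply.

\subsection{Decay Asymmetry and Boltzmann Equations}

The triplet has width $\Gamma$ and decays to two antileptons or two Higgs doublets, with branching ratios $B_L+B_H=1$. With $H(T)=1.405\cdot10^{-18}\,T^2/\mathrm{GeV}$, define $K=\Gamma/H(M_\Delta)$ and $K_{L,H}=B_{L,H}K$. We take the widths and the one-loop asymmetry from Eqs.~(3), (4) and (9) of \cite{HRS}. For the mass matrix (\ref{eq:mnu}) they give
\begin{gather}
K\sqrt{B_LB_H}=\frac{\sqrt3\,r\mII}{2m_*},\qquad m_*=\frac{8\pi v^2H}{T^2}=1.07\meV,\label{eq:K}\\
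|\varepsilon|=\frac{M_\Delta\,r\,x\,|\sin\varphi|}{4\sqrt3\,\pi v^2}\sqrt{B_LB_H}.\label{eq:eps}
\end{gather}
Here $\varepsilon$ is the lepton number produced per decay, and it is odd in $\varphi$. By Eq.~(2.14) of \cite{LS}, it is produced only in the $\tau\tau$ channel. Each RH neutrino enters the loop with weight $(Y_\nu^\dagger Y_\nu)_{ii}\MR i\ln(1+M_\Delta^2/\MR i^2)$ \cite{HS}. For $M_\Delta\sim10^{14}$ GeV, the two light ones therefore change $\varepsilon$ by a fraction of order $10^{-6}$ or less.

At $T\gtrsim10^{13}$ GeV the charged lepton Yukawa interactions and the weak sphalerons are slow. Both the triplet coupling and the source are flavour diagonal, so the lepton density matrix of \cite{LS} stays diagonal. Each channel $\bar\Delta\leftrightarrow\ell_\alpha\ell_\alpha$ has branching ratio $B_L/3$.

Let $z=M_\Delta/T$, and let $\Sigma_0$ be the equilibrium abundance of triplets plus antitriplets at $z=0$. We write their actual abundance as $\Sigma_0n$ and the lepton asymmetries as $\varepsilon\Sigma_0L_\alpha$, with $L=\sum_\alpha L_\alpha$. The asymmetry injected into the Higgs doublet is $\varepsilon\Sigma_0h$. A fraction $c_H\le1$ of it stays there, and the rest is passed to the quarks. By hypercharge conservation the triplet asymmetry is $\varepsilon\Sigma_0(L-h)/2$. Applied to each channel, Eqs.~(13) of \cite{HRS} become
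\begin{align}
n'&=-\rho-\alpha_A\,(n^2-\nE^2),\qquad \rho=D\,(n-\nE),\label{eq:n}\\
L_\alpha'&=\delta_{\alpha\tau}\,\rho-\tfrac13B_LD\,(L-h)-\omega_LL_\alpha,\label{eq:L}\\
h'&=\rho+B_HD\,(L-h)-\omega_Hh .\label{eq:h}
\end{align}
In terms of the modified Bessel functions $\Kb_j(z)$,
\begin{equation}
\nE=\tfrac12z^2\Kb_2,\quad D=Kz\frac{\Kb_1}{\Kb_2},\quad
\omega_L=K_Lz^3\Kb_1,\quad \omega_H=3c_HK_Hz^3\Kb_1 .
\end{equation}
Off-shell scatterings are discussed in Sec.~\ref{sec:approx}. As usual for a particle with gauge interactions, we start from a thermal abundance, $n(0)=1$, and from vanishing asymmetries.

The annihilation coefficient is $\alpha_A=2\gamma_A/(sHz\Sigma_0\nE^2)$, where $s$ is the entropy density and $\gamma_A$ the reaction density. The reduced cross section is Eq.~(16) of \cite{HRS}. Let $\beta=(1-4M_\Delta^2/\hat s)^{1/2}$ be the triplet velocity. Using $\beta^3\le\beta$ and $\ln\frac{1+\beta}{1-\beta}\ge2\beta$ in that expression gives
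\begin{equation}
\hat\sigma_A\le\beta\,\sigma_0,\qquad
\sigma_0=\frac1\pi\Big(\frac{65}8g_2^4+\frac{65}{16}g_Y^4+6g_2^2g_Y^2\Big)<0.39 ,
\end{equation}
since $g_2^2\le0.30$ and $g_Y^2\le0.19$ near $10^{14}$ GeV. Therefore
\begin{equation}
\gamma_A\le\frac{\sigma_0T}{64\pi^4}\int_{4M_\Delta^2}^\infty\! d\hat s\,\sqrt{\hat s-4M_\Delta^2}\;\Kb_1\Big(\frac{\sqrt{\hat s}}T\Big)
=\frac{\sigma_0M_\Delta^2T^2}{16\pi^4}\,\Kb_1^2(z),
\end{equation}
which is equivalent to
\begin{equation}\label{eq:KA}
\frac{\alpha_A}{D}\le\frac{2K_A}{K}\,\frac{\Kb_1}{z^3\Kb_2},\qquad
K_A=\frac{\sigma_0M_\Delta}{24\pi^2H(M_\Delta)}\le12\;\frac{10^{14}\GeV}{M_\Delta}.
\end{equation}

\subsection{Lower Bound on the Electron Asymmetry}

We now show that for $K\ge1$ and $B_H\le1/4$ the final asymmetries satisfy
\begin{equation}\label{eq:bound1}
L_e=L_\mu\ge\frac{\eta-\theta}3,\qquad 0\le L_\tau-L_e\le\theta,
\end{equation}
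where
\begin{equation}\label{eq:eta}
\eta=\frac{9\pi^2}{128}\;\frac{e^{-6\pi K_H}}{1+K_A/(12K)},\qquad \theta=\frac4{3\pi K_L}.
\end{equation}
We use the probability density $P=-\nE'=\frac12z^2\Kb_1$ on $(0,\infty)$, for which
\begin{equation}\label{eq:moments}
\int Pz\,dz=\frac{3\pi}4,\qquad\int Pz^2\,dz=8,\qquad\int Pz\,\Kb_1\,dz=\frac13 .
\end{equation}

\paragraph{Number of decays.}
Since $\nE$ decreases, (\ref{eq:n}) implies $n\ge\nE$. Hence $\rho\ge0$, and $n$ falls monotonically from $1$ to $0$. Define $\zeta\le z$ by $\nE(\zeta)=n(z)$. The bound on $\alpha_A/D$ in (\ref{eq:KA}) decreases with $z$, because $z\Kb_2/\Kb_1=2+z\Kb_0/\Kb_1$ increases. We may therefore evaluate it at $\zeta$, and find
\begin{equation}
\frac{\rho}{-n'}\ge\frac1{1+2n\,\alpha_A/D}\ge F(\zeta):=\Big[1+\frac{2K_A\Kb_1(\zeta)}{K\zeta}\Big]^{-1}.
\end{equation}
With $-dn=P(\zeta)\,d\zeta$, the Cauchy--Schwarz inequality and (\ref{eq:moments}) give
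\begin{equation}\label{eq:decays}
\int\rho\,dz\ge\int PF\,d\zeta\ge\frac{\big(\int P\zeta\,d\zeta\big)^2}{\int P\zeta^2F^{-1}d\zeta}=\frac{9\pi^2/16}{8+2K_A/(3K)} .
\end{equation}

\paragraph{Total lepton number.}
Sum (\ref{eq:L}) over flavours. Together with (\ref{eq:h}) this gives a linear system for $(L,h)$ whose sources and off-diagonal coefficients are non-negative. Thus $L,h\ge0$. Moreover,
\begin{equation}\label{eq:hL}
(h-L)'=-(D+\omega_H)(h-L)+(\omega_L-\omega_H)L .
\end{equation}
For $B_H\le1/4$ we have $\omega_L\ge\omega_H$, and so $h\ge L$. The combination $Z=B_HL+B_Lh$ therefore obeys $L\le Z$ and $B_Lh\le Z$. It follows that
\begin{equation}
Z'=\rho-B_H\omega_LL-B_L\omega_Hh\ \ge\ \rho-4K_Hz^3\Kb_1\,Z .
\end{equation}
By (\ref{eq:hL}), $h-L\to0$ at large $z$. Using $\int z^3\Kb_1dz=3\pi/2$ and (\ref{eq:decays}), we obtain
\begin{equation}\label{eq:Ltot}
L(\infty)=Z(\infty)\ge e^{-6\pi K_H}\int\rho\,dz\ge\eta .
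\end{equation}

\paragraph{Sharing among flavours.}
Because the coupling is universal, the triplet asymmetry cancels in differences of (\ref{eq:L}). Hence $L_e=L_\mu$ and
\begin{equation}\label{eq:diff}
(L_\tau-L_e)(\infty)=\int\rho\,e^{-\Omega}\,dz\ge0,\qquad\Omega(z)=2K_L\int_z^\infty t\,P(t)\,dt .
\end{equation}
To bound this from above we need $n\le2\nE$. For $z\le2/K\le2$ this follows from $\nE(2)=0.507>1/2$. For larger $z$, the ratio $R=n/\nE$ satisfies
\begin{equation}
R'\le\frac{\Kb_1}{\Kb_2}\,\big[R-Kz(R-1)\big].
\end{equation}
The right-hand side is negative at $R=2$, so $R$ cannot cross this value.

The mean of $t$ over the tail $t>z$ of $P$ is at least the full mean $3\pi/4$. Thus $\Omega\ge\frac{3\pi}2K_L\nE\ge\frac{3\pi}4K_Ln$. Since $\rho\le-n'$,
\begin{equation}
(L_\tau-L_e)(\infty)\le\int_0^1e^{-3\pi K_Ln/4}\,dn\le\theta .
\end{equation}
Together with (\ref{eq:Ltot}) and $3L_e=L-(L_\tau-L_e)$, this proves (\ref{eq:bound1}). If $\eta\ge4\theta$, it also gives $L_\tau\le2L_e$.

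\subsection{Lower Bound on the Surviving Asymmetry}\label{sec:survival}

Once the triplets have decayed, the abundances $Q_\alpha$ of the three charges $B/3-L_\alpha$ stay constant until $T\sim\MR2$. Below $10^9$ GeV all three flavours are distinguished, and the inverse decays of $\nR i$ give
\begin{equation}\label{eq:wash}
\frac{dQ_\alpha}{dz_i}=-w_{i\alpha}\sum_\beta C_{\alpha\beta}Q_\beta,\qquad
w_{i\alpha}=\frac3{\pi^2}\frac{r\mt_{i\alpha}}{m_*}\,z_i^3\,\Kb_1(z_i),
\end{equation}
with $z_i=\MR i/T$. The integrated rates are
\begin{equation}\label{eq:k}
k_{i\alpha}=\int w_{i\alpha}\,dz_i=\frac9{2\pi}\frac{r\mt_{i\alpha}}{m_*}=1.74\,\frac{\mt_{i\alpha}}{\mathrm{meV}} .
\end{equation}
Here we have related charges to chemical potentials with quantum statistics. This gives more washout than the common Maxwell--Boltzmann coefficient $3\pi/8$.

The matrix $C$ contains the spectator effects, including the Higgs asymmetry. It is symmetric and invariant under $\mu\leftrightarrow\tau$. Its entries follow from \cite{NNRR,washin}, and in our normalisation (twice that of \cite{washin}) they are
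\begin{equation}\label{eq:C}
\begin{array}{c|cccc}
T/\mathrm{GeV}&C_{ee}&C_{e\mu}&C_{\mu\mu}&C_{\mu\tau}\\ \hline
10^6\ldots10^9&339/358&6/179&422/537&64/537\\
10^5\ldots10^6&12/13&0&82/111&8/111\\
<10^5&514/711&40/711&514/711&40/711
\end{array}
\end{equation}
We allow $C$ to vary arbitrarily in time among these matrices and their convex combinations. The entry $C_{e\mu}$ is small but cannot be dropped, since the other flavours could cancel an exponentially reduced $Q_e$ through it.

Suppose that initially $|Q_\mu|,|Q_\tau|\le2|Q_e|$, and that for $\alpha=\mu,\tau$
\begin{equation}\label{eq:cond}
k_{B\alpha}\ge2k_{Be},\qquad k_{A\alpha}\ge\max(10,\,20k_{Ae}).
\end{equation}
We show that after $B$ and then $A$ have acted,
\begin{equation}\label{eq:bound2}
S:=\frac{\sum_\alpha Q_\alpha^{\rm final}}{Q_e^{\rm initial}}\ \ge\ 0.8\,\exp\big[-1.082\,(k_{Ae}+k_{Be})\big].
\end{equation}
Allowing $k_{Ae}\ne0$ covers the case of an approximate texture zero.

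By linearity we may take $Q_e>0$. Let $\xi=\max(|Q_\mu|,|Q_\tau|)/Q_e$. The electron equation gives
\begin{equation}\label{eq:Qe}
(\ln Q_e)'\ge-w_{ie}\,(C_{ee}+2C_{e\mu}\xi).
\end{equation}
In every row of (\ref{eq:C}), $C_{\mu\mu}-C_{\mu\tau}=2/3$. The flavour $\alpha$ that attains the maximum in $\xi$ therefore obeys $|Q_\alpha|'\le-w_{i\alpha}(\frac23|Q_\alpha|-C_{e\mu}Q_e)$. If $w_{i\alpha}\ge\lambda w_{ie}$, the right derivative of $\xi$ satisfies
\begin{equation}\label{eq:xi}
\xi'\le-w_{i\alpha}\Phi_\lambda(\xi),\qquad
\Phi_\lambda(\xi)=\tfrac23\xi-C_{e\mu}-\frac\xi\lambda\,(C_{ee}+2C_{e\mu}\xi).
\end{equation}
For $0\le\xi\le2$, each row of (\ref{eq:C}) gives
\begin{equation}\label{eq:checks}
C_{ee}+2C_{e\mu}\xi\le1.082,\qquad\Phi_2(2)>0.2,\qquad\Phi_{20}(\xi)\ge0.612\,(\xi-0.092).
\end{equation}
These inequalities are linear in $C$, so they also hold for convex combinations.

Since $\Phi_2(2)>0$, the ratio $\xi$ never exceeds $2$. By (\ref{eq:Qe}), $Q_e$ then stays positive and is reduced by at most the exponential factor in (\ref{eq:bound2}). While $A$ acts we may use $\lambda=20$, so at the end
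\begin{equation}\label{eq:xiend}
\xi\le0.092+2\,e^{-6.12}<0.1 .
\end{equation}
Hence $\sum_\alpha Q_\alpha\ge(1-2\xi)Q_e\ge0.8\,Q_e$, which proves (\ref{eq:bound2}).

Finally, sphaleron conversion and photon dilution give the factor $7.04\cdot\frac{12}{37}\Sigma_0>0.029$, in agreement with \cite{HRS}. Under the conditions of (\ref{eq:bound1}), together with $\eta\ge4\theta$ and (\ref{eq:cond}), the triplet contribution is bounded by
\begin{equation}\label{eq:master}
\Big|\frac{n_B}{n_\gamma}\Big|_\Delta\ \ge\ 0.029\;|\varepsilon|\;\frac{\eta-\theta}3\;S .
\end{equation}
At fixed $\mt_{i\alpha}$, this bound does not involve the size of the small Yukawa couplings. It is this independence that removes the conflict with unification.

\subsection{Explicit Solutions}\label{sec:solutions}

We take $M_\Delta=10^{14}$ GeV and $B_H=5\cdot10^{-4}$. In this subsection light masses are in meV, and we write $m=\mII$. Eqs.~(\ref{eq:K}), (\ref{eq:eps}) and (\ref{eq:eta}) give
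\begin{equation}\label{eq:numbers}
K=47.07\,m,\quad|\varepsilon|\ge4.4\cdot10^{-6}\,x|\sin\varphi|,\quad
\eta\ge\frac{0.693\,e^{-0.444m}}{1+1/K},\quad\theta\le\frac{0.0091}m .
\end{equation}
The bound on $\eta$ is $0.546$, $0.566$ and $0.435$ at $m=0.1$, $0.3$ and $1$. It is log-concave in $m$, so on any interval its minimum is at an endpoint. Treating $[0.1,0.3]$ and $[0.3,1]$ separately, we find $\eta\ge4\theta$ throughout, and
\begin{equation}\label{eq:Le}
\frac{\eta-\theta}3\ge0.134\quad(0.1\le m\le1),\qquad\frac{\eta-\theta}3\ge0.178\quad(m=0.3).
\end{equation}

\paragraph{A massless neutrino with any Dirac phase.}
Let $m^\nu$ have $m_1=0$, the parameters (\ref{eq:data}) and arbitrary $\delta$. Choose the Majorana phase and the phase of the electron field such that
\begin{equation}
m^\nu_{ee}=m_2|U_{e2}|^2-m_3|U_{e3}|^2=1.496 .
\end{equation}
We have $m_2m_3=433.9$ and $|U_{\mu1}|^2+|U_{\tau1}|^2=0.3233$. For every $\delta$,
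\begin{equation}\label{eq:Uranges}
0.0842\le|U_{\tau1}|^2\le0.2215,\quad|U_{\mu2}|\le0.663,\quad|U_{\tau2}|\le0.631,\quad|m^\nu_{\alpha\beta}|\le30 .
\end{equation}
Set $m=0.3$ and define
\begin{equation}\label{eq:GII}
G=m^\nu-\mathrm{diag}(m,\,me^{\I\chi},\,y).
\end{equation}
Since $\det m^\nu=0$, we have $\det G=N-y\,d$, where
\begin{equation}
N=-m\,(c_{ee}+e^{\I\chi}c_{\mu\mu})+m^2e^{\I\chi}m^\nu_{\tau\tau},\qquad
d=c_{\tau\tau}-m\,m^\nu_{\mu\mu}-me^{\I\chi}G_{ee} .
\end{equation}
Choose $\chi$ so that $c_{ee}$ and $e^{\I\chi}c_{\mu\mu}$ have the same phase. Their sum then has modulus $m_2m_3(1-|U_{\tau1}|^2)$, and (\ref{eq:Uranges}) gives $98.6\le|N|\le122$ and $27\le|d|\le106$. Thus $G$ has rank two for
\begin{equation}
y=N/d,\qquad0.93\le|y|\le4.6 .
\end{equation}
For any phase $\psi$ we can now write
\begin{equation}
m^\nu=m\,\mathrm{diag}(1,e^{\I\chi},e^{\I\psi})+(y-me^{\I\psi})\,\mathrm{diag}(0,0,1)+G .
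\end{equation}
Rephasing the muon and tau fields brings this exactly to the form (\ref{eq:mnu}), with
\begin{equation}
x\,e^{\I\varphi}=y\,e^{-\I\psi}-m,\qquad x\le4.9 .
\end{equation}
As $\psi$ varies, $x\sin\varphi$ covers $[-|y|,|y|]$. The low-energy observables and the $\mt_{i\alpha}$ do not change.

It remains to check (\ref{eq:cond}). We have $\mt_{Be}=G_{ee}=1.196$. The inequality $|G_{e\alpha}|\ge m_3|U_{e3}U_{\alpha3}|-m_2|U_{e2}U_{\alpha2}|$ gives $|G_{e\mu}|\ge1.9$ and $|G_{e\tau}|\ge2.3$. Hence $\mt_{B\mu},\mt_{B\tau}\ge2.5\,\mt_{Be}$. For $A$, let $g=|c_{\mu\tau}+m\,m^\nu_{\mu\tau}|$, which lies between $52$ and $80$. Then
\begin{equation}
\mt_{A\mu}=\frac{|d|}{G_{ee}}\ge22,\qquad\mt_{A\tau}=\frac{g^2}{|d|\,G_{ee}}\ge21 ,
\end{equation}
so (\ref{eq:cond}) holds. The three contributions are also ordered as required, since $\mt_A\ge2g/G_{ee}\ge86$, $\mt_B=64.7$ and $x\le4.9$.

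With $k_{Be}\le2.083$, Eq.~(\ref{eq:bound2}) gives $S\ge0.081$. At $x|\sin\varphi|=|y|$ we obtain
\begin{equation}\label{eq:resultII}
\Big|\frac{n_B}{n_\gamma}\Big|_\Delta\ge0.029\cdot(4.4\cdot10^{-6}\cdot0.93)\cdot0.178\cdot0.081>1.7\cdot10^{-9}.
\end{equation}
The total asymmetry, including (\ref{eq:own}), is continuous in $\psi$ and exceeds the observed magnitude with both signs. For every $\delta$ there is therefore a value of $\psi$ that gives the observed baryon asymmetry, with $m_1=0$ and $\sum m_\nu=0.059$ eV. For $M_\Delta=5\cdot10^{13}$ GeV the same steps give $7.9\cdot10^{-10}$ in (\ref{eq:resultII}), which still suffices.

\paragraph{Real alignment.}
For $\delta=180^\circ$ the columns of $U$ are real:
\begin{equation}
v_1=\begin{pmatrix}0.8226\\-0.3192\\0.4706\end{pmatrix},\quad
v_2=\begin{pmatrix}0.5488\\0.6622\\-0.5102\end{pmatrix},\quad
v_3=\begin{pmatrix}-0.1488\\0.6779\\0.7199\end{pmatrix}.
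\end{equation}
For $0.1\le m\le1$, let $m_j=(m^2+\Delta m^2_{j1})^{1/2}$ and take
\begin{equation}\label{eq:GI}
G=(m_2-m)\,v_2v_2^T-(m_3+m)\,v_3v_3^T,\qquad\varphi=\pm90^\circ .
\end{equation}
This $G$ is real and has rank two. Hence $u_A$ and $u_B$ are real up to overall phases, as real alignment requires. Eq.~(\ref{eq:mt}) gives
\begin{equation}
\begin{array}{c|ccc|ccc}
m&\mt_{Be}&\mt_{B\mu}&\mt_{B\tau}&\mt_{Ae}&\mt_{A\mu}&\mt_{A\tau}\\ \hline
0.1&1.464&45.7&6.1&0&65.0&29.9\\
1&1.190&53.3&9.3&0&73.4&33.8
\end{array}
\end{equation}
On the whole interval $G_{ee}$ decreases, $G_{e\mu}>7.8$, $G_{e\tau}>2.98$ and $G_{\mu\mu},G_{\tau\tau}<-19$. Thus (\ref{eq:cond}) holds, $k_{Be}\le2.55$ and $S\ge0.050$. It follows that
\begin{equation}\label{eq:resultI}
\Big|\frac{n_B}{n_\gamma}\Big|_\Delta\ge0.029\cdot4.4\cdot10^{-6}\,x\cdot0.134\cdot0.050>8.5\cdot10^{-10}\,x .
\end{equation}
At $x=0$ CP is conserved and the asymmetry vanishes. By continuity, and allowing for (\ref{eq:own}), the observed value is reached at some $x<1$ for the appropriate sign of $\varphi$.

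At $x=0$ the data (\ref{eq:data}) are reproduced exactly. To find the effect of $x$, work in the basis $v_j$ and set $\mu_j=(m,m_2,-m_3)$ and $t_j=(v_j)_\tau$. Then
\begin{equation}
(m^\nu m^{\nu\dagger})_{jk}=\mu_j^2\delta_{jk}\pm\I x\,t_jt_k(\mu_k-\mu_j)+x^2t_jt_k .
\end{equation}
Changing the sign of $x$ conjugates this matrix, so the masses and mixing angles shift only at second order. Perturbation theory gives
\begin{align}
\delta(m_j^2)&=x^2t_j^2\Big[1+\sum_{k\ne j}t_k^2\,\frac{\mu_j-\mu_k}{\mu_j+\mu_k}\Big],\\
v_k^T\delta v_j&=\pm\frac{\I x\,t_jt_k}{\mu_j+\mu_k}+\frac{x^2t_jt_k}{\mu_j^2-\mu_k^2}\Big[1-t_l^2\,\frac{\mu_l-\mu_k}{\mu_j+\mu_l}\Big],
\end{align}
where $j,k,l$ are distinct in the second line. The first-order admixtures are below $0.03x$. The resulting shifts are bounded in magnitude as follows:
\begin{equation}
\begin{array}{cccccc}
\Delta m^2_{21}&\Delta m^2_{31}&s_{12}^2&s_{23}^2&s_{13}^2&\delta\\ \hline
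0.1\,x^2&0.8\,x^2&10^{-3}x^2&3\cdot10^{-4}x^2&2\cdot10^{-5}x^2&4^\circ\,x
\end{array}
\end{equation}
Even at $x=2$, where (\ref{eq:resultI}) is $1.7\cdot10^{-9}$, all six parameters remain within the $1\sigma$ ranges of \cite{NuFIT}.

\paragraph{Yukawa couplings and RH neutrino masses.}
In both families, choose for example $|(Y_\nu)_{\mu1}|=|(Y_\nu)_{e2}|=10^{-4}$. By (\ref{eq:u}), the other three entries then lie between $4.9\cdot10^{-5}$ and $7\cdot10^{-4}$, inside the range (\ref{eq:range}). The masses are
\begin{equation}
\MR1\simeq(3\ldots11)\cdot10^6\GeV,\qquad\MR2\simeq(1.6\ldots2.0)\cdot10^8\GeV,
\end{equation}
and $\MR3>10^{15}$ GeV for $|y_3|\ge1/2$. This agrees with (\ref{eq:spectrum}). The triplet Yukawa coupling, normalised as in \cite{HRS}, is at most $0.34$.

\subsection{Approximations and the Supersymmetric Case}\label{sec:approx}

The bounds (\ref{eq:bound1}) and (\ref{eq:bound2}) are exact consequences of the standard momentum-averaged rate equations. Those equations omit thermal corrections and off-shell scatterings, and we have taken the quartic couplings of the triplet to be small. Scatterings that conserve lepton number help to equalise the flavours. For the $\Delta L=2$ scatterings induced by $\nR3$, Eqs.~(14) and (17) of \cite{HRS} give
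\begin{equation}
\frac{\Gamma_{\Delta L=2}}H\lesssim\frac{3\,(rx)^2T^3}{2\pi^3v^4H}\simeq0.006\,\Big(\frac x{\mathrm{meV}}\Big)^2\frac T{10^{14}\GeV}.
\end{equation}
At $T=M_\Delta$ this is at most about $0.15$ in the first family and $0.03$ in the second, and it falls as the asymmetry builds up. Off-shell triplet exchange is similarly small, since $\mII\le1$ meV. Both families can give more than $2.7$ times the observed asymmetry. This margin would absorb, for instance, a $30\%$ increase of the washout exponent.

In the MSSM with equal chemical potentials for superpartners, the equations have the same form. Eqs.~(\ref{eq:K}) and (\ref{eq:eps}) hold with $v\to v\sin\beta$ and a Hubble rate larger by $1.46$, if the triplet does not couple to $H_d$. Counting states doubles $\omega_{L,H}$, changes $0.029$ to $0.055$, and multiplies $k_{i\alpha}$ by $0.91/\sin^2\beta$. For the $m_1=0$ family and $\tan\beta=3$ this gives
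\begin{equation}
\Big|\frac{n_B}{n_\gamma}\Big|_\Delta\gtrsim6.8\cdot10^{-9}\,\Big(\frac{0.57}{1+K_A/130}-0.02\Big).
\end{equation}
This is sufficient for $K_A\lesssim400$, about thirty times the non-supersymmetric value. It is only an estimate: we have not computed $K_A$ in the MSSM, and we have neglected gaugino chemical potentials and the tau Yukawa coupling. The gravitino problem would also have to be solved separately.

\section{Leptogenesis in Unified Theories with a Sub-Dominant $\boldsymbol{\nR1}$}\label{sec:ISD}

In the second class of models of \cite{AK}, the first column of $Y_\nu$ is of order $\epsilon^4$. The dominant second column has entries of order $\epsilon^2$ and a negligible electron entry. In our notation $A=2$ and $B=1$. The triplet stage is unchanged, but the two washout stages occur in the opposite order.

Under the conditions (\ref{eq:cond}), the argument of Sec.~\ref{sec:survival} shows that $A$ leaves $\xi<0.1$. The three rows of (\ref{eq:C}) give
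\begin{equation}
\Phi_2(1/5)=0.0038,\qquad0.041,\qquad0.0025 .
\end{equation}
All are positive, so $\xi$ stays below $1/5$ while $B$ acts. In this range $C_{ee}+2C_{e\mu}\xi\le0.961$, and therefore
\begin{equation}
S\ge0.6\,\exp\big[-1.082\,k_{Ae}-0.961\,k_{Be}\big].
\end{equation}
This gives $S\ge0.081$ for the $m_1=0$ family and $S\ge0.051$ for the real-aligned one. Eqs.~(\ref{eq:resultII}) and (\ref{eq:resultI}) thus hold unchanged.

As an example, take $|(Y_\nu)_{e1}|=3\cdot10^{-6}$, which is within the range $[\frac15,5]\cdot4.7\cdot10^{-6}$ of \cite{AK}. Then $\MR1\simeq(1.4\ldots1.8)\cdot10^5$ GeV. For $\MR2=5\cdot10^8$ GeV, the two entries of the second column lie between $0.26\,\epsilon^2$ and $0.85\,\epsilon^2$. The requirement $\mII\gtrsim0.2$ eV is therefore removed in this class as well.

\section{Summary and Conclusions}

In unified theories with up-quark-like neutrino Yukawa couplings and a type II term proportional to the unit matrix, leptogenesis from $\nR1$ decays needs a neutrino mass scale of at least $0.15$ eV \cite{AK}. We have shown that the same textures succeed with hierarchical neutrinos once the decays of the triplet are included. The heaviest RH neutrino supplies the CP violation. The universal triplet coupling then spreads the asymmetry over all flavours, and the electron component is washed out only by an exponent proportional to $|m^\nu_{ee}-\mII|$.

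We have derived the lower bound (\ref{eq:master}) on the resulting baryon asymmetry and applied it to two explicit families. The first has a massless neutrino and fits the oscillation data exactly for any Dirac phase. The second has real vacuum alignment and $\delta\simeq180^\circ$, and works for all $\mII$ between $10^{-4}$ and $10^{-3}$ eV. Both apply whether $\nR1$ is dominant or sub-dominant. We do not claim that $10^{-4}$ eV is the smallest possible value of $\mII$.

The derivation is for the non-supersymmetric theory and requires temperatures above a triplet mass of about $(0.5\ldots1)\cdot10^{14}$ GeV. Our solutions have normal ordering, $\sum m_\nu\simeq0.06$ eV and $|m^\nu_{ee}|$ between $1.5$ and $2.2$ meV. They are compatible with present cosmological limits, and a signal of light-neutrino exchange in the coming neutrinoless double beta decay experiments would exclude them.

\begin{thebibliography}{99}
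\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B 174 (1986) 45.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{DI} S.~Davidson and A.~Ibarra, hep-ph/0202239.
\bibitem{AFS} E.~K.~Akhmedov, M.~Frigerio and A.~Yu.~Smirnov, hep-ph/0305322.
\bibitem{AK} S.~Antusch and S.~F.~King, \emph{Leptogenesis in Unified Theories with Type II See-Saw}, hep-ph/0507333.
\bibitem{upgrade} S.~Antusch and S.~F.~King, hep-ph/0402121.
\bibitem{Antusch} S.~Antusch, \emph{Flavour-Dependent Type II Leptogenesis}, arXiv:0704.1591.
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{DiBariReview} P.~Di~Bari, arXiv:2604.19434, and references therein.
\bibitem{LR} P.~Hosteins, S.~Lavignac and C.~A.~Savoy, hep-ph/0606078; A.~Abada, P.~Hosteins, F.-X.~Josse-Michaux and S.~Lavignac, arXiv:0808.2058.
\bibitem{DR} P.~Di~Bari and A.~Riotto, arXiv:0809.2285.
\bibitem{DH} P.~Di~Bari and X.~Hu, \emph{Extended SO(10)-inspired leptogenesis}, arXiv:2611.16604.
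\bibitem{HS} P.~J.~O'Donnell and U.~Sarkar, Phys.\ Rev.\ D 49 (1994) 2118; T.~Hambye and G.~Senjanovi\'c, hep-ph/0307237.
\bibitem{HRS} T.~Hambye, M.~Raidal and A.~Strumia, \emph{Efficiency and maximal CP-asymmetry of scalar triplet leptogenesis}, hep-ph/0510008.
\bibitem{ADH} D.~Aristizabal Sierra, M.~Dhen and T.~Hambye, arXiv:1401.4347.
\bibitem{LS} S.~Lavignac and B.~Schmauch, \emph{Flavour always matters in scalar triplet leptogenesis}, arXiv:1503.00629.
\bibitem{AS} D.~Aristizabal Sierra, arXiv:1212.3302.
\bibitem{survival} R.~Barbieri, P.~Creminelli, A.~Strumia and N.~Tetradis, hep-ph/9911315; O.~Vives, hep-ph/0512160; G.~Engelhard, Y.~Grossman, E.~Nardi and Y.~Nir, hep-ph/0612187.
\bibitem{DKR} P.~Di~Bari, S.~E.~King and M.~Re~Fiorentin, arXiv:1401.6185.
\bibitem{NuFIT} I.~Esteban et al., \emph{NuFit-6.0}, JHEP 12 (2024) 216, arXiv:2410.05380 (fit including Super-Kamiokande atmospheric data).
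\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, hep-ph/0601084.
\bibitem{washin} V.~Domcke, K.~Kamada, K.~Mukaida, K.~Schmitz and M.~Yamada, arXiv:2011.09347.
\end{thebibliography}

\end{document}
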